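\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\IR}{\mathbb R}
\newcommand{\id}{\mathbf 1}
\newcommand{\rmO}{\mathrm O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\eps}{\varepsilon}

\title[Asymmetric multiscalar fixed points]{Asymmetric multiscalar fixed points\\ with fewer fields and at higher loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rychkov and Stergiou asked whether a real one-loop fixed point of $N\geqslant2$ scalar fields in $d=4-\epsilon$ can have field inversion as its only symmetry. Beem recently gave a non-constructive proof that this happens for $N=22001$, and extended his solutions to two loops. We construct such a fixed point with $N=256$, also through two loops. It is built from an explicit Hadamard matrix, which closes the RG flow on eight couplings without imposing any symmetry. We also prove that Beem's fixed points have no zero modes other than field rotations, so that they persist to all orders in the $\epsilon$ expansion.
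\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Take $N$ real scalar fields in $d=4-\epsilon$ dimensions with potential $\frac1{4!}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l$, and put $\lambda=16\pi^2\epsilon\,T$. The one-loop beta function vanishes when
\begin{equation}\label{eq:fp}
 Q(T)=T~,\qquad Q(T)_{ijkl}=T_{ijmn}T_{mnkl}+T_{ikmn}T_{mnjl}+T_{ilmn}T_{mnjk}~.
\end{equation}
We identify a symmetric tensor with its polynomial $T(\phi)$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for full contraction and its norm. In this notation $Q(T)(\phi)=3\|T(\phi,\phi,\cdot,\cdot)\|^2$.

Every solution of \eqref{eq:fp} is invariant under $\phi\to-\phi$. The classical solutions have much more symmetry (see \cite{OS18,RS19} for reviews), and searches at small $N$ that impose no symmetry have also returned only solutions with larger groups \cite{CSVZ20,OS21}. Rychkov and Stergiou \cite{RS19} asked for a real solution with $N\geqslant2$ whose stabilizer in $\rmO(N)$ is exactly $\{\pm\id\}$. Following \cite{Bee26}, we call such a solution \emph{asymmetric}.

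Beem \cite{Bee26} proved that asymmetric fixed points exist for $N=22001$. To our knowledge this is the only value of $N\geqslant2$ for which they were known. He observed that an equiangular tight frame closes the flow on two couplings, and showed by counting that suitable frames without symmetry exist. He left three problems open: to lower $N$, to exhibit a verifiable example, and to decide whether his fixed points survive beyond two loops, where the two-coupling space is no longer expected to close.

We address all three. Theorem~\ref{thm:256} gives an explicit asymmetric fixed point with $N=256$, which extends to two loops. This is also well below the values $1972$ and $2737$ that \cite{Bee26} proposes conditionally on the existence of certain designs. Theorem~\ref{thm:all} shows that the fixed points with $N=22001$ extend to all orders in $\epsilon$.

The large $N$ in \cite{Bee26} comes from a reality condition, which requires the frame to be close to an orthonormal basis. Frames of this kind are scarce. We use an orthonormal basis itself, that is, $N$ Ising models, and break its symmetry with a double-trace interaction $(\phi\cdot C\phi)^2$, where $C$ is made from a Hadamard matrix. Coupling decoupled theories through products of quadratic operators is a familiar source of fixed points \cite[\S4]{OS21}. Here we take $C$ to be completely delocalized in the Ising basis. Its off-diagonal entries all have the same magnitude, and this closes the flow in the way that equiangularity does in \cite{Bee26}.

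A heuristic estimate suggests which $N$ to try. Real fixed points obey $\|T\|^2\leqslant N/8$ \cite{RS19}. The Ising models contribute $N/9$, and a double-trace interaction contributes about $3$, as in a large $\rmO(n)$ model. So there should be room for both once $N$ exceeds roughly $216$.

The two theorems concern different examples: we do not prove that the $N=256$ fixed point persists beyond two loops. Its eight couplings are specified as the unique solution of explicit quadratic equations in a small box, and not in closed form. All statements about higher orders are statements about formal power series.

Section~\ref{sec:flow} derives the eight-coupling flow and a criterion for asymmetry. Section~\ref{sec:matrix} gives a Hadamard matrix that meets the criterion. Section~\ref{sec:all} treats higher loops, and Section~\ref{sec:disc} lists some remaining questions. The longer proofs are in the appendices. Appendix~\ref{app:box} locates the solution, Appendix~\ref{app:recover} determines its symmetry group, Appendix~\ref{app:asym} proves that our matrix is asymmetric, and Appendix~\ref{app:zero} classifies the zero modes of tight-frame fixed points.

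\smallskip
{\bf Statement of AI use.} This paper was written by an AI system. No code was run. The arithmetic in Appendix~\ref{app:box} is set out so that it can be repeated with a calculator.

\section{\label{sec:flow}Eight-coupling RG flows from Hadamard matrices}

Let $H$ be a symmetric Hadamard matrix of order $N=256$ with unit diagonal, so that $H_{ij}=\pm1$ and $H^2=256\cdot\id$. Let $\Aut(H)$ be the group of signed permutation matrices commuting with $H$. The matrix $C=(\id-H)/\sqrt{255}$ satisfies
\begin{equation}\label{eq:C}
 C^2=\id+\eta\,C~,\qquad C_{ii}=0~,\qquad C_{ij}^2=m\quad(i\neq j)~,\qquad\text{where}\quad \eta=\frac2{\sqrt{255}}~,\quad m=\frac1{255}~.
\end{equation}
Write $\psi=C\phi$ and $z_i=(\phi_i,\psi_i)=\pi_i\phi$, where $\pi_i$ is a $2\times N$ matrix. Put $q_0=\phi\cdot\phi$, $q_1=\phi\cdot\psi$ and $q_2=\psi\cdot\psi=q_0+\eta q_1$. We take $T=\hat T/256$ with
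\begin{equation}\label{eq:ansatz}
\begin{split}
 \hat T(\phi)&=\sum_{i}f(z_i)+3\left(t\,q_0^2+2u\,q_0q_1+g\,q_1^2\right)~,\\
 f(x,y)&=a\,x^4+4p\,x^3y+6b\,x^2y^2+4r\,xy^3+c\,y^4~.
\end{split}
\end{equation}

All the contractions we need follow from \eqref{eq:C}, in the form
\begin{equation}\label{eq:pi}
 \pi_i\pi_j^T=\delta_{ij}\id+C_{ij}\Sigma~,\qquad \pi_iC=\Sigma\pi_i~,\qquad \Sigma=\begin{pmatrix}0&1\\1&\eta\end{pmatrix}~.
\end{equation}
Let $h=f''/12$ be the rescaled Hessian of $f$, with entries
\begin{equation*}
 h_{11}=ax^2+2pxy+by^2~,\qquad h_{12}=px^2+2bxy+ry^2~,\qquad h_{22}=bx^2+2rxy+cy^2~.
\end{equation*}
Write $h_i=h(z_i)$. The sum $\bar h=\sum_ih_i$ is obtained from $h$ by replacing $(x^2,xy,y^2)$ with $(q_0,q_1,q_2)$. With $\ell_0=tq_0+uq_1$ and $\ell_1=uq_0+gq_1$, we have $\hat T(\phi,\phi,\cdot,\cdot)=X_1+X_2+X_3$, where
\begin{equation*}
 X_1=\sum_i\pi_i^Th_i\pi_i~,\qquad X_2=\ell_0\id+\ell_1C~,\qquad X_3=2t\,\phi\phi^T+2u(\phi\psi^T+\psi\phi^T)+2g\,\psi\psi^T~.
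\end{equation*}
The fixed point equation is $\|X_1+X_2+X_3\|^2=\frac{256}3\hat T(\phi)$. Define
\begin{gather*}
 \Xi(h)=\tr(h\Sigma h\Sigma)=2h_{11}h_{22}+2h_{12}^2+4\eta h_{12}h_{22}+\eta^2h_{22}^2~,\\
 K_0=a+2b+c+2t+2g~,\qquad K_1=2p+2r+4u+\eta(b+c+2g)~,\\
 K_2=4b+2t+2g+4\eta(r+u)+\eta^2(c+2g)~.
\end{gather*}
Then \eqref{eq:pi} gives
\begin{equation}\label{eq:contractions}
\begin{split}
 \|X_1\|^2&=\sum_i\left[\tr h_i^2-m\,\Xi(h_i)\right]+m\,\Xi(\bar h)~,\\
 \langle X_1,X_3\rangle&=2\sum_i\left[t f(z_i)+2u\,z_i^Th_i\Sigma z_i+g\,z_i^T\Sigma h_i\Sigma z_i\right]~,\\
 \langle X_1+X_3,X_2\rangle&=\ell_0(K_0q_0+K_1q_1)+\ell_1(K_1q_0+K_2q_1)~,\\
 \|X_2\|^2&=256(\ell_0^2+\ell_1^2)~,\\
 \|X_3\|^2&=4\left[\ell_0^2+2\ell_1(tq_1+uq_2)+(uq_1+gq_2)^2\right]~.
\end{split}
\end{equation}
The first line is the important one. The signs of the $C_{ij}$ drop out because each entry appears squared. Every expression in \eqref{eq:contractions} is again of the form \eqref{eq:ansatz}, so the flow closes.

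It is convenient to abbreviate some small terms. Let $\eps_1,\dots,\eps_5$ be the coefficients of $x^4,x^3y,\dots,y^4$ in $-m\,\Xi(h)|_{a=0}$. Let $\eps_6,\eps_7,\eps_8$ be those of $q_0^2,q_0q_1,q_1^2$ in $m\,\Xi(\bar h)|_{a=0}$. Put $\theta=\frac{256}3-4t$ and $W=264u^2+2uK_1$. Comparing coefficients, we find that $T$ is a fixed point if
\begin{subequations}\label{eq:system}
\begin{align}
 \theta a&=a^2+2p^2+b^2-2mab+8up+4gb+\eps_1~,\label{eq:a}\\
 \theta p&=ap+2pb+br-mar+2u(a+3b+\eta p)+2g(p+r+\eta b)+\tfrac14\eps_2~,\label{eq:p}\\
 3\theta b&=ab+2p^2+2pr+4b^2+2r^2+c(b-ma)+12u(p+r+\eta b)\notag\\
 &\qquad+2g(a+4b+c+2\eta p+4\eta r+\eta^2b)+\tfrac12\eps_3~,\label{eq:b}\\
 \theta r&=pb+2br+rc+2u(3b+c+3\eta r)+2g(p+r+2\eta b+\eta c+\eta^2r)+\tfrac14\eps_4~,\label{eq:r}\\
 \theta c&=b^2+2r^2+c^2+8u(r+\eta c)+4g(b+2\eta r+\eta^2c)+\eps_5~,\label{eq:c}\\
 256t&=260t^2+2tK_0+W+4g^2+2ma(b+c)+\eps_6~,\label{eq:t}\\
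 256u&=264u(t+g)+(t+g)K_1+u(K_0+K_2)+4\eta(u^2+g^2)+ma(2r+\eta c)+\tfrac12\eps_7~,\label{eq:u}\\
 256g&=256g^2+g(2K_2+8t+16\eta u+4\eta^2g)+W+\eps_8~.\label{eq:g}
\end{align}
\end{subequations}
These equations are exact and do not depend on the choice of $H$. We use $w=\theta-a$ as an unknown in place of $a$.

\begin{lem}\label{lem:box}
The system \eqref{eq:system} has exactly one real solution in the box
\begin{equation}\label{eq:box}
\begin{aligned}
 w&=0.06\pm0.012~,& p&=0.67\pm0.2~,& b&=1.019\pm0.01~,& r&=0.029\pm0.01~,\\
 c&=0.058\pm0.003~,& t&=0.23\pm0.006~,& u&=-0.0165\pm0.005~,& g&=0.942\pm0.002~.
\end{aligned}
\end{equation}
The Jacobian of the system is invertible there.
\end{lem}

The proof, in Appendix~\ref{app:box}, rewrites \eqref{eq:system} as a fixed point problem for a holomorphic map that sends a polydisc strictly into itself. We must also rule out symmetries of $T$ that do not come from $H$.

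\begin{lem}\label{lem:recover}
For real couplings in the box \eqref{eq:box}, $\Stab_{\rmO(256)}(T)=\Aut(H)$.
\end{lem}

The idea is to read off $C$ from the top eigenvector of $T$ acting on symmetric matrices, and then to recover the Ising axes from the restriction of $T$ to an eigenspace of $C$. Details are in Appendix~\ref{app:recover}. The two lemmas give our criterion.

\begin{prop}\label{prop:criterion}
Every symmetric Hadamard matrix $H$ of order $256$ with unit diagonal gives a real one-loop fixed point with $N=256$ whose symmetry group is exactly $\Aut(H)$.
\end{prop}

\subsection{\label{subsec:two}Two loops}

Let $e_i$ be the coordinate vectors, and let $\mathcal W$ be the span of the rank-four tensors
\begin{equation*}
 \sum_iC^{k_1}e_i\otimes C^{k_2}e_i\otimes C^{k_3}e_i\otimes C^{k_4}e_i\qquad\text{and}\qquad C^{k_1}\otimes C^{k_2}~,
\end{equation*}
with all exponents $k_j\geqslant0$ and all orderings of the indices. Its totally symmetric part is the space \eqref{eq:ansatz}. By \eqref{eq:C}, $(C^k)_{ii}$ is independent of $i$, and $(C^k)_{ij}(C^l)_{ij}$ is a combination of $\delta_{ij}$ and a constant. Hence $\mathcal W$ is closed under contracting two of its elements along two indices, and the trace of an element over two indices is a polynomial in $C$.

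The two-loop beta function is built from $T_{ijmn}T_{mkab}T_{nlab}$ and $T_{iabc}T_{nabc}T_{njkl}$ \cite{JO90,OS18}. The first is two successive double contractions. The second is $T$ with a polynomial in $C$ applied to one index. So the two-loop term lies in the space \eqref{eq:ansatz}. Since the Jacobian in Lemma~\ref{lem:box} is invertible, the solution extends to two loops with its couplings shifted at relative order $\epsilon$.

\section{\label{sec:matrix}An asymmetric Hadamard matrix from transpositions}

\subsection{The construction}

Identify $I=\{0,1,\dots,15\}$ with $\mathbb F_2^4$ through binary digits. Sums and dot products in $I$ are taken in $\mathbb F_2^4$. Given any permutations $\sigma_k$ of $I$, one for each $k\in I$, set
\begin{equation}\label{eq:H}
 H_{(k,\alpha),(l,\beta)}=(-1)^{\alpha\cdot\sigma_k(l)+\beta\cdot\sigma_l(k)}~,\qquad (k,\alpha),\,(l,\beta)\in I\times I~.
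\end{equation}
This matrix is symmetric with unit diagonal. In the inner product of rows $(k,\alpha)$ and $(k',\alpha')$, the sum over $\beta$ forces $k=k'$, and the sum over $l$ then forces $\alpha=\alpha'$. So $H$ is a Hadamard matrix. The family \eqref{eq:H} is known: it corresponds to block size two in the Steiner construction of \cite{GS70,FMT12}.

We choose the $\sigma_k$ as follows. Let $k\mapsto n_k$ be the permutation of $I$ with cycle decomposition
\begin{equation}\label{eq:n}
 (1)(2)(4)(8)\,(6\;\,7)(9\;\,11)(10\;\,14)\,(0\;\,12\;\,13\;\,15\;\,3\;\,5)~.
\end{equation}
Let $\sigma_k$ be the transposition of $0$ and $n_k$. Since $n_5=0$, we take $\sigma_5$ to be the identity.

\begin{lem}\label{lem:asym}
For this choice, $\Aut(H)=\{\pm\id\}$.
\end{lem}

This is proved in Appendix~\ref{app:asym}. Counting quadruples of rows with constant product shows that an automorphism preserves the partition of the rows by the label $k$. The remaining conditions are linear algebra over $\mathbb F_2$.

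\subsection{The asymmetric fixed point}

Proposition~\ref{prop:criterion}, Section~\ref{subsec:two} and Lemma~\ref{lem:asym} together prove our first result.

\begin{thm}\label{thm:256}
Let $H$ be given by \eqref{eq:H} and \eqref{eq:n}, and let the couplings be those of Lemma~\ref{lem:box}. Then \eqref{eq:ansatz} is a real one-loop fixed point of $256$ scalar fields whose only symmetries are $\pm\id$. It extends to a two-loop fixed point with the same symmetry.
\end{thm}

The fixed point is fully interacting, because a decoupled factor could be inverted on its own.

\section{\label{sec:all}Tight-frame fixed points to all orders}

We first recall what we need from \cite[\S2]{Bee26}. Let $v_1,\dots,v_M\in\IR^N$ be unit vectors with $\sum_av_av_a^T=\rho\,\id$ and $|v_a\cdot v_b|=\mu$ for $a\neq b$. Then $\rho=M/N=1+(M-1)\mu^2$. Put $E(\phi)=3(\phi\cdot\phi)^2$ and $F(\phi)=\sum_a(v_a\cdot\phi)^4$. The plane spanned by $E$ and $F$ is preserved by $Q$, and $T=tE+sF$ is a fixed point if
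\begin{equation}\label{eq:scalar}
 (N+8)t^2+2\rho ts+\mu^2\rho^2s^2=t~,\qquad 12t+3(1-\mu^2)s=1~.
\end{equation}
Suppose that $N\geqslant5$ and
\begin{equation}\label{eq:window}
 N<M<\tfrac14\Big(N^2+N+2-\sqrt{(N-1)^3(N-4)}\Big)~.
\end{equation}
Then $\rho<11/8$, there are two real solutions, and at each of them the stability matrix
\begin{equation*}
 L=DQ_T-\id
\end{equation*}
is invertible on the plane. By \cite[\S3]{Bee26}, there are frames with
\begin{equation}\label{eq:beem}
\begin{gathered}
 N=22001~,\qquad M=24696~,\qquad\rho=\frac{504}{449}~,\qquad\mu=\frac1{449}~,\\
 t_\pm=\frac{15101\pm200\sqrt{201}}{2640002412}~,\qquad s_\pm=\frac{201601}{604800}(1-12t_\pm)~,
\end{gathered}
\end{equation}
for which both solutions $T_\pm$ are asymmetric.

Higher loops need not preserve the plane, so we need $L$ on the whole space of couplings. It always annihilates the infinitesimal rotations $\omega\cdot T$ with $\omega\in\mathfrak o(N)$. Under a simple inequality there are no other zero modes.

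\begin{prop}\label{prop:zero}
Suppose that $N\geqslant5$, that \eqref{eq:window} holds, and that $t,s>0$ solve \eqref{eq:scalar} with
\begin{equation}\label{eq:gap}
 (N+16)\,t+2\rho(1+2\mu)\,s<1~.
\end{equation}
Then $\ker L=\mathfrak o(N)\cdot T$.
\end{prop}

The proof, in Appendix~\ref{app:zero}, does not diagonalize $L$. It shows that the quadratic form of $L$ is a sum of squares on the deformations that move the frame vectors, and is negative on their orthogonal complement once $E$ is removed.

To state the consequence we must say what a fixed point is at high loop order. Starting at five loops, the beta function is defined only up to adding an infinitesimal field rotation \cite{JO90,FGS13,PS24}. The condition that is insensitive to this ambiguity is that the coupling be stationary modulo $\rmO(N)$. In minimal subtraction it reads
\begin{equation}\label{eq:allorders}
 Q(T)-T+\sum_{n\geqslant1}\epsilon^n\beta_{n+1}(T)=\omega\cdot T\qquad\text{for some }\omega\in\mathfrak o(N)~,
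\end{equation}
where $\beta_n$ is the $n$-loop term.

\begin{thm}\label{thm:all}
Let $T_0$ be either asymmetric fixed point \eqref{eq:beem}. There are unique real formal series $T=T_0+\sum_{n\geqslant1}\epsilon^nT_n$ and $\omega=\sum_{n\geqslant1}\epsilon^n\omega_n$ that solve \eqref{eq:allorders} with every $T_n$, $n\geqslant1$, orthogonal to $\mathfrak o(N)\cdot T_0$. The only symmetries of $T$ are $\pm\id$.
\end{thm}

\begin{proof}
We have $0<t_\pm<6.8\cdot10^{-6}$ and $0<s_\pm<0.33334$. The left side of \eqref{eq:gap} is therefore less than $0.150+0.752$, and Proposition~\ref{prop:zero} applies. What remains is the standard implicit function argument. At order $\epsilon^n$, equation \eqref{eq:allorders} prescribes $LT_n-\omega_n\cdot T_0$ in terms of lower orders. The operator $L$ is symmetric, so it is invertible on the orthogonal complement of its kernel $\mathfrak o(N)\cdot T_0$. The map $\omega_n\mapsto\omega_n\cdot T_0$ is injective because $T_0$ has finite stabilizer. Hence $T_n$ and $\omega_n$ exist and are unique. Any symmetry of $T$ fixes $T_0$.
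\end{proof}

The proof uses nothing about the higher-loop coefficients. If the chosen beta function is the gradient of an $\rmO(N)$-invariant function, in a metric that reduces to $\langle\cdot,\cdot\rangle$ at leading order, then pairing \eqref{eq:allorders} with $\omega\cdot T$ in that metric also gives $\omega=0$. For work on this gradient property, which we do not assume, see \cite{PS24,Ree26}.

\section{\label{sec:disc}Discussion}

The smallest $N\geqslant2$ admitting an asymmetric fixed point is now at most $256$, and we have no reason to think this is optimal. The derivation of \eqref{eq:contractions} uses only relations of the form \eqref{eq:C}. It therefore applies, with other values of $N$ and $\eta$, to the matrix of any regular two-graph. An asymmetric symmetric conference matrix of order a little above $200$ would be a natural candidate. The heuristic estimate in the introduction suggests that going much lower will take a different mechanism.

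It would be good to have an analogue of Proposition~\ref{prop:zero} for $N=256$. Deformations of $C$ then have to be controlled along with deformations of the Ising axes, and we have not done this. Whether any asymmetric fixed point continues to $d=3$ also remains open.

\appendix

\section{\label{app:box}Locating the solution}

We prove Lemma~\ref{lem:box}. In this appendix $x\pm\delta$ denotes the closed \emph{complex} disc of radius $\delta$ about the real number $x$, and $\mathcal P$ is the polydisc \eqref{eq:box}. Radii add under sums, and
\begin{equation*}
 (x\pm\delta)(y\pm\delta')\subset xy\pm\left(|x|\delta'+|y|\delta+\delta\delta'\right)~,\qquad
 \frac{x\pm\delta}{y\pm\delta'}\subset\frac xy\pm\left(\frac{|x|+\delta}{|y|-\delta'}-\frac{|x|}{|y|}\right)~,
\end{equation*}
the latter for $\delta'<|y|$. Numerically $\eta=0.12524\ldots$.

First we bound the $\eps_j$. On $\mathcal P$, with $a$ set to zero, the moduli of the coefficients of $h$ and $\bar h$ are at most
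\begin{align*}
 h_{11}&:(0,\,1.74,\,1.03)~,& h_{12}&:(0.87,\,2.06,\,0.04)~,& h_{22}&:(1.03,\,0.08,\,0.07)~,\\
 \bar h_{11}&:(1.03,\,1.87)~,& \bar h_{12}&:(0.91,\,2.07)~,& \bar h_{22}&:(1.09,\,0.09)~,
\end{align*}
in the bases $(x^2,xy,y^2)$ and $(q_0,q_1)$. Substituting into $\Xi$ bounds its eight coefficients by $2$, $12$, $12$, $1$, $1$, $5$, $13$, $10$. Thus $|\eps_j|\leqslant13/255<0.051$ for all $j$.

Next we put the system in solved form. Let $U_w$ be the right side of \eqref{eq:a} without the term $a^2$, and $U_b$ the right side of \eqref{eq:b} without the term $ab$. Let $U_r$ and $U_c$ be the right sides of \eqref{eq:r} and \eqref{eq:c}. Put
\begin{equation*}
 U_t=W+4g^2+2ma(b+c)+\eps_6~,\qquad U_g=2K_2+8t+16\eta u+4\eta^2g+(W+\eps_8)/g~.
\end{equation*}
Equations \eqref{eq:p} and \eqref{eq:u} can be written as $D_pp+E_pu+Y_p=0$ and $E_up+D_uu+Y_u=0$, with
\begin{align*}
 D_p&=2b+2g-w~,& D_u&=268(t+g)+K_0+K_2-256~,\\
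 E_p&=2(a+3b+\eta p)~,& E_u&=2(t+g)~,
\end{align*}
and
\begin{align*}
 Y_p&=r(b+2g-ma)+2\eta gb+\tfrac14\eps_2~,\\
 Y_u&=(t+g)\big(2r+\eta(b+c+2g)\big)+4\eta(u^2+g^2)+ma(2r+\eta c)+\tfrac12\eps_7~.
\end{align*}
Set $\Delta=D_pD_u-E_pE_u$, $U_p=E_pY_u-D_uY_p$ and $U_u=E_uY_p-D_pY_u$. Substituting $a=\frac{256}3-4t-w$ into $K_0$ in \eqref{eq:t}, the system becomes
\begin{equation}\label{eq:solved}
\begin{gathered}
 w=\frac{U_w}a~,\qquad p=\frac{U_p}\Delta~,\qquad b=\frac{U_b}{2\theta+w}~,\qquad r=\frac{U_r}\theta~,\qquad c=\frac{U_c}\theta~,\\
 t=\frac1{256}\Big(\frac{256}3+2w-4b-2c-4g-\frac{U_t}t\Big)~,\qquad u=\frac{U_u}\Delta~,\qquad g=1-\frac{U_g}{256}~.
\end{gathered}
\end{equation}
Write this as $\xi=\Phi(\xi)$, where $\xi=(w,p,b,r,c,t,u,g)$.

Applying the disc rules term by term and rounding outwards gives the following enclosures on $\mathcal P$.
\begin{equation*}
\begin{array}{lll}
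 \theta=84.413\pm0.025 & a=84.353\pm0.037 & 2\theta+w=168.887\pm0.061\\[2pt]
 K_0=88.793\pm0.076 & K_1=1.703\pm0.443 & K_2=6.457\pm0.065\\[2pt]
 W=0.016\pm0.087 & U_w=5.013\pm0.803 & U_b=172.05\pm1.48\\[2pt]
 U_r=2.453\pm0.688 & U_c=4.909\pm0.134 & U_t=4.278\pm0.163\\[2pt]
 U_g=14.797\pm0.336 & D_p=3.862\pm0.036 & D_u=153.35\pm2.29\\[2pt]
 E_p=174.99\pm0.19 & E_u=2.344\pm0.016 & Y_p=0.315\pm0.043\\[2pt]
 Y_u=0.969\pm0.065 & \Delta=182.06\pm17.8 & U_p=121.26\pm19.0\\[2pt]
 U_u=-3.004\pm0.396 & &
\end{array}
\end{equation*}
No denominator in \eqref{eq:solved} vanishes on $\mathcal P$. If $\xi^0$ is the centre of $\mathcal P$, we obtain
\begin{equation*}
\begin{array}{c|cccccccc}
 & w&p&b&r&c&t&u&g\\\hline
 \text{bound on }|\Phi_j-\xi^0_j| &0.0103&0.193&0.0095&0.0083&0.0018&0.0052&0.0043&0.0016\\
 \text{radius of }\mathcal P &0.012&0.2&0.01&0.01&0.003&0.006&0.005&0.002
\end{array}
\end{equation*}
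So $\Phi$ is holomorphic near $\mathcal P$ and maps $\mathcal P$ into its interior.

For $0\leqslant\tau\leqslant1$, the map $\xi-\xi^0-\tau(\Phi(\xi)-\xi^0)$ has no zero on $\partial\mathcal P$. By Rouch\'e's theorem in several variables, $\xi-\Phi(\xi)$ has exactly one zero in $\mathcal P$, counted with multiplicity. This zero is therefore simple. It is real, because its complex conjugate is also a zero in $\mathcal P$. Finally, the equations \eqref{eq:system} differ from $\xi-\Phi(\xi)$ by a matrix factor that is holomorphic and invertible on $\mathcal P$, so their Jacobian is invertible too. \qed

\section{\label{app:recover}Recovering the Hadamard matrix from the coupling tensor}

We prove Lemma~\ref{lem:recover}. Elements of $\Aut(H)$ clearly preserve \eqref{eq:ansatz}. For the converse, let $R\in\rmO(256)$ preserve $\hat T$. The eigenvalues $\pm16$ of $H$ have eigenspaces $V_\pm$ of dimensions $136$ and $120$. On them $C$ acts as $\nu_+=-15/\sqrt{255}$ and $\nu_-=17/\sqrt{255}$. In particular $\|C\|_{\rm op}^4<1.29$.

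\subsection{Recovering the matrix}

Regard $\hat T$ as a symmetric operator on symmetric matrices. By \eqref{eq:pi} it preserves $\mathcal J=\operatorname{span}\{\id,C\}$. Its diagonal entries in the orthonormal basis $\id/16$, $C/16$ are
\begin{equation*}
 256t+K_0<150~,\qquad 256g+K_2>240~.
\end{equation*}
For $Y\perp\mathcal J$, the form $\langle Y,\hat TY\rangle$ is a combination of the terms $\sum_i(C^{k_1}YC^{k_2})_{ii}(C^{k_3}YC^{k_4})_{ii}$ and $\tr(YC^{k_1}YC^{k_2})$ with $k_j\in\{0,1\}$. Each has modulus at most $1.29\|Y\|^2$, so
\begin{equation*}
 \langle Y,\hat TY\rangle\leqslant1.29\,\big(a+4p+6b+4r+c+2t+4|u|+2g\big)\|Y\|^2\leqslant125\|Y\|^2~.
\end{equation*}
The top eigenspace of $\hat T$ thus lies in $\mathcal J$ and is not $\IR\id$. Together with $\id$ it spans $\mathcal J$. Hence $R$ preserves $\mathcal J$, and so $RCR^T=\pm C$. The spectrum of $C$ is not symmetric about zero, so the sign is positive. It follows that $R$ preserves $V_\pm$, $q_0$, $q_1$ and $\sum_if(z_i)$.

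\subsection{Recovering the axes}

Decompose $e_i=e_i^++e_i^-$ along $V_\pm$, so that $z_i=(e_i^+\cdot\phi)(1,\nu_+)+(e_i^-\cdot\phi)(1,\nu_-)$. The parts of $\sum_if(z_i)$ of degrees $(4,0)$ and $(3,1)$ in $V_+\oplus V_-$ are multiples of
\begin{equation}\label{eq:parts}
 \sum_i(e_i^+\cdot\phi)^4\qquad\text{and}\qquad4\sum_i(e_i^+\cdot\phi)^3(e_i^-\cdot\phi)~.
\end{equation}
Both coefficients differ from $a>84$ by at most $1.29(4p+6b+4r+c)<13$, so they are nonzero. Thus $R$ preserves both quartics in \eqref{eq:parts}.

The $e_i^+$ have Gram matrix $(16\cdot\id+H)/32$. After normalization they form an equiangular tight frame in $V_+$ with $\rho=32/17$ and $\mu=1/17$. This redundancy is too large for \cite[Lemma~2.1]{Bee26}, but the proof of that lemma adapts as follows.

As an operator on symmetric matrices, the first quartic has as its image the span of the matrices $e_i^+(e_i^+)^T$. Suppose that a combination of $n$ of these, with nonzero coefficients, has rank one. Let the $n$ vectors span a space of dimension $\ell$. Tightness gives $n\leqslant\rho\ell$, and Sylvester's rank inequality gives $1\geqslant2\ell-n\geqslant n/16$. So $n\leqslant16$. The Gram matrix of the $n$ vectors is then strictly diagonally dominant, so $\ell=n$, and therefore $n=1$.

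Consequently $R$ permutes the $e_i^+$ up to signs. The corresponding signed permutation preserves their Gram matrix, and so lies in $\Aut(H)$. Composing with its inverse, we may assume that $R$ is the identity on $V_+$. The cubics $(e_i^+\cdot\phi)^3$ are linearly independent, since $255/17^3<1$ makes their Gram matrix strictly diagonally dominant. Invariance of the second quartic now gives $Re_i^-=e_i^-$ for all $i$. So $R=\id$. \qed

\section{\label{app:asym}Asymmetry of the Hadamard matrix}

We prove Lemma~\ref{lem:asym}. Call the sixteen rows $(k,\alpha)$ with a given $k$ the \emph{fibre} $k$. Let $\chi_k$ be the indicator function of $\{0,n_k\}$, so that $\sigma_k(l)=l+\chi_k(l)\,n_k$.

\subsection{Recovering the fibres}

Four distinct rows form a \emph{closed quadruple} if their entrywise product is constant. This is a standard invariant of Hadamard matrices \cite{Orr08}, and automorphisms permute the closed quadruples. We use it in the way that short linear dependencies are used in \cite[Appendix~C]{Bee26}.

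Consider a closed quadruple with fibre labels $k_1,\dots,k_4$. Constancy in $\beta$ requires $\sum_j\sigma_l(k_j)=0$ for every $l$. Suppose the labels were distinct. Taking $l=5$ gives $\sum_jk_j=0$. We can also choose $l$ so that exactly one of $0,n_l$ is among the labels, and then $\sum_j\sigma_l(k_j)=n_l\neq0$. This is a contradiction. So two labels agree, and hence so do the other two.

The quadruple therefore consists of $(k,\alpha)$, $(k,\alpha+\gamma)$, $(k',\alpha')$ and $(k',\alpha'+\gamma')$, with $\gamma,\gamma'\neq0$. Such a quadruple is closed exactly when
\begin{equation*}
 (\gamma+\gamma')\cdot l+(\gamma\cdot n_k)\chi_k(l)+(\gamma'\cdot n_{k'})\chi_{k'}(l)
\end{equation*}
is independent of $l$. The last two terms are supported on at most three points, so this requires $\gamma=\gamma'$. If $k=k'$ there is no further condition. If $k\neq k'$ we also need $\gamma\cdot n_k=\gamma\cdot n_{k'}=0$.

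We can now count the closed quadruples through a pair of rows.
\begin{itemize}
\item Rows $(k,\alpha)$ and $(k,\alpha+\gamma)$ lie in $7+7\cdot8=63$ of them if $\gamma\cdot n_k=0$, and in $7$ otherwise.
\item Rows in different fibres lie in $7$ of them if one of the fibres is $5$, and in $3$ otherwise.
\end{itemize}
A row in fibre $5$ has fifteen partners with count $63$, while any other row has seven. So every automorphism preserves fibre $5$. Outside that fibre, two rows are in different fibres exactly when their count is $3$. So every automorphism permutes the fibres.

\subsection{Excluding permutations of the fibres}

An automorphism thus acts by $(k,\alpha)\mapsto(\varphi k,\varphi_k\alpha)$ with signs $(-1)^{s(k,\alpha)}$, where $\varphi$ and the $\varphi_k$ are permutations of $I$ and $\varphi(5)=5$. The invariance of $H$ reads
\begin{equation}\label{eq:inv}
 \varphi_k\alpha\cdot\sigma_{\varphi k}(\varphi l)+\varphi_l\beta\cdot\sigma_{\varphi l}(\varphi k)=\alpha\cdot\sigma_k(l)+\beta\cdot\sigma_l(k)+s(k,\alpha)+s(l,\beta)~.
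\end{equation}
Adding the same equation at $\alpha=0$ gives
\begin{equation}\label{eq:inv2}
 (\varphi_k\alpha+\varphi_k0)\cdot\sigma_{\varphi k}(\varphi l)=\alpha\cdot\sigma_k(l)+s(k,\alpha)+s(k,0)~.
\end{equation}
As $\alpha$ varies, $\varphi_k\alpha+\varphi_k0$ takes every value. So $\sigma_{\varphi k}\,\varphi\,\sigma_k$ is an affine map for each $k$. Taking $k=5$ shows that $\varphi$ is affine.

The affine map $\sigma_{\varphi k}\,\varphi\,\sigma_k\,\varphi^{-1}$ moves at most four points, so it is the identity. Thus $\{0,n_{\varphi k}\}=\{\varphi(0),\varphi(n_k)\}$ for all $k$. This forces $\varphi(0)=0$ and $\varphi(n_k)=n_{\varphi k}$. So $\varphi$ is linear and fixes every point of the six-cycle in \eqref{eq:n}. Those points span $I$, and hence $\varphi$ is the identity.

\subsection{Excluding translations within the fibres}

Equation \eqref{eq:inv2} now gives $\varphi_k\alpha=\alpha+\tau_k$ and $s(k,\alpha)=s_k$, for some $\tau_k\in I$ and $s_k\in\mathbb F_2$. Put $A_k(l)=\tau_k\cdot l+s_k$ and $\delta_k=\tau_k\cdot n_k$, so that $\delta_5=0$. Then \eqref{eq:inv} becomes
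\begin{equation}\label{eq:Y}
 A_k(l)+A_l(k)=Y_{kl}~,\qquad Y_{kl}=\delta_k\chi_k(l)+\delta_l\chi_l(k)~.
\end{equation}

We first show that every $\delta_k$ vanishes. Let $I'$ be the set of $k$ for which $l\mapsto A_l(k)$ agrees with an affine function on $l\neq0$. It is an affine subspace, because each $A_l$ is affine. By \eqref{eq:Y}, $k\in I'$ exactly when $l\mapsto Y_{kl}$ is affine on $l\neq0$. For $k\neq0$ the latter function is supported on at most two nonzero points, so it is affine only if it vanishes there.

It does vanish for $k=1,2,4,8$, so these points lie in $I'$. Hence $7=1+2+4$ lies in $I'$, and $Y_{76}=0$. Among nonzero $l$, $Y_{6l}$ can be nonzero only at $l=7$, so $6\in I'$. The points $1,2,4,8,6$ affinely span $I$. Therefore $I'=I$, and $Y_{kl}=0$ whenever $k,l\neq0$. By \eqref{eq:n} this means
\begin{equation*}
 \delta_6=\delta_7~,\qquad\delta_9=\delta_{11}~,\qquad\delta_{10}=\delta_{14}~,\qquad\delta_{12}=\delta_{13}=\delta_{15}=\delta_3=0~.
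\end{equation*}
Since $0\in I'$, the function $Y_{0l}=\delta_0\chi_0(l)+\delta_l$ is affine on $l\neq0$. The relations above show that its linear part annihilates $1$, $2$, $4$ and $3+13=14$, and that it vanishes at $l=3$. So it is zero. This gives $\delta_l=0$ for $l\neq0$, and then $\delta_0=0$ on taking $l=12$.

Now \eqref{eq:Y} says that $A_k(l)$ is symmetric, and so affine in both arguments. Thus
\begin{equation*}
 A_k(l)=\Omega(k,l)+\tau_0\cdot(k+l)+s_0
\end{equation*}
for a symmetric bilinear form $\Omega$, and the conditions $\delta_k=0$ read $\Omega(k,n_k)=\tau_0\cdot n_k$.

Comparing the two members of each two-cycle in \eqref{eq:n} shows that $\tau_0$ is orthogonal to $1$, $2$ and $4$. Taking $k=0$ shows that it is orthogonal to $12$. So $\tau_0=0$. The four fixed points of \eqref{eq:n} then show that $\Omega$ is alternating. Write $\Omega_{kl}=\Omega(k,l)$ for $k,l\in\{1,2,4,8\}$. The conditions at $k=6,9,10,12,13,15$ are, in order,
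\begin{gather*}
 \Omega_{12}=\Omega_{14}~,\qquad\Omega_{12}=\Omega_{28}~,\qquad\Omega_{24}=\Omega_{48}~,\qquad\Omega_{14}=\Omega_{18}~,\\
 \Omega_{12}+\Omega_{24}+\Omega_{28}=0~,\qquad\Omega_{14}+\Omega_{18}+\Omega_{24}+\Omega_{28}=0~.
\end{gather*}
The second and fifth give $\Omega_{24}=0$. The fourth and sixth then give $\Omega_{28}=0$, and the other entries vanish in turn. So all $\tau_k$ are zero and all $s_k$ are equal. The automorphism is $\pm\id$. \qed

\section{\label{app:zero}Zero modes of tight-frame fixed points}

We prove Proposition~\ref{prop:zero}. Write $x_a=v_a\cdot\phi$ and $G_{ab}=v_a\cdot v_b$, and identify a symmetric matrix $Y$ with the quadratic form $Y(\phi)$. For vectors $u_1,\dots,u_M\in\IR^N$, the variation of $F$ under $v_a\to v_a+u_a$ is
\begin{equation*}
 \dot F(\phi)=4\sum_ax_a^3\,(u_a\cdot\phi)~,\qquad\text{and}\qquad\langle\dot F,S\rangle=\sum_au_a\cdot\nabla S(v_a)
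\end{equation*}
for any quartic $S$. Let $\mathcal T$ be the space of all such $\dot F$. Its orthogonal complement consists of the $S$ with $S(v_a,v_a,v_a,\cdot)=0$ for all $a$.

\subsection{Deformations of the frame}

For arbitrary vectors $v_a$, not necessarily a frame,
\begin{equation*}
 Q(tE+sF)=3s^2\sum_{a,b}G_{ab}^2x_a^2x_b^2+6ts\,\phi^2\sum_aG_{aa}x_a^2+12tsF+t^2(N+8)E~.
\end{equation*}
Define
\begin{equation*}
 Z_{ab}=u_a\cdot v_b+v_a\cdot u_b~,\qquad k(\phi)=2\sum_ax_a(u_a\cdot\phi)~,\qquad\zeta(\phi)=\sum_aZ_{aa}x_a^2~.
\end{equation*}
Differentiate $Q(T)-T$ along $u$ at the given frame, and use $G_{ab}^2=(1-\mu^2)\delta_{ab}+\mu^2$. The terms proportional to $\dot F$ cancel by \eqref{eq:scalar}, leaving
\begin{equation}\label{eq:LF}
 L\dot F=6s\Big[\sum_{a,b}G_{ab}Z_{ab}x_a^2x_b^2+\mu^2\rho\,\phi^2k\Big]+6t\,\phi^2(k+\zeta)~.
\end{equation}
For any quadratic form $Y$ we have $\langle\dot F,\phi^2Y\rangle=\langle k+\zeta,Y\rangle$. Tightness gives $\sum_aG_{ab}Z_{ab}=\frac12\big(k(v_b)+\rho Z_{bb}\big)$, and so
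\begin{align*}
 \Big\langle\dot F,\sum_{a,b}G_{ab}Z_{ab}x_a^2x_b^2\Big\rangle&=4\sum_{a,b,c}G_{ab}Z_{ab}G_{ac}^2G_{bc}\,(v_b\cdot u_c)\\
 &=2(1-\mu^2)\sum_{a,b}G_{ab}^2Z_{ab}^2+\mu^2\sum_bk(v_b)\big(k(v_b)+\rho Z_{bb}\big)~.
\end{align*}
Pair \eqref{eq:LF} with $\dot F$, use $\langle k,\zeta\rangle=\sum_bZ_{bb}k(v_b)$, and complete the square. The result is
\begin{equation}\label{eq:sos}
\begin{split}
 \frac{\langle\dot F,L\dot F\rangle}{6s}&=2\mu^2(1-\mu^2)\sum_{a\neq b}Z_{ab}^2+\left[2(1-\mu^2)-\mu^2\rho^2\right]\sum_aZ_{aa}^2\\
 &\qquad+\mu^2\sum_a\big(k(v_a)+\rho Z_{aa}\big)^2+\mu^2\rho\|k\|^2+\frac ts\|k+\zeta\|^2~.
\end{split}
\end{equation}
Since $1<\rho<11/8$ and $M\geqslant6$, we have $0<\mu^2<3/40$, and every coefficient in \eqref{eq:sos} is positive. So the form is nonnegative on $\mathcal T$, and can vanish only if $Z=0$. In that case $\omega=\rho^{-1}\sum_au_av_a^T$ is antisymmetric and $u_a=\omega v_a$. Thus $\dot F$ is an infinitesimal rotation of $F$, and lies in $\mathfrak o(N)\cdot T$.

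\subsection{Transverse deformations}

For a quartic $S$, put $S_a=S(v_a,v_a,\cdot,\cdot)$, $\sigma=\sum_a\|S_a\|^2$ and $(\tr S)_{ij}=S_{ijkk}$. Since $\langle S,DQ_TS\rangle=6S_{ijkl}T_{klmn}S_{mnij}$,
\begin{equation}\label{eq:form}
 \langle S,LS\rangle=6t\|\tr S\|^2+6s\,\sigma+(12t-1)\|S\|^2~.
\end{equation}
We will use the following formula for the inner product of two products of quadratic forms:
\begin{equation}\label{eq:sym}
 6\big\langle Y_1(\phi)Y_2(\phi),\,Y_3(\phi)Y_4(\phi)\big\rangle=\tr(Y_1Y_3)\tr(Y_2Y_4)+\tr(Y_1Y_4)\tr(Y_2Y_3)+4\tr(Y_1Y_3Y_2Y_4)~.
\end{equation}

Suppose that $S$ is orthogonal to $\mathcal T$ and to $E$. Then $Y=\tr S$ is traceless, and \eqref{eq:sym} gives $\|\phi^2Y\|^2=\frac{N+4}6\|Y\|^2$. Since $\|Y\|^2=\langle S,\phi^2Y\rangle$, the Cauchy--Schwarz inequality yields
\begin{equation*}
 \|\tr S\|^2\leqslant\tfrac{N+4}6\|S\|^2~.
\end{equation*}
Similarly $\sigma=\langle S,P\rangle$, where $P=\sum_ax_a^2S_a(\phi)$, and
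\begin{equation*}
 6\|P\|^2=\sum_{a,b}\Big[G_{ab}^2\langle S_a,S_b\rangle+S_a(v_b)S_b(v_a)+4G_{ab}\,(S_av_b)\cdot(S_bv_a)\Big]~.
\end{equation*}
The matrix $(G_{ab}^2)$ is the Gram matrix of the projectors $v_av_a^T$, and its norm is its row sum $\rho$. So the first sum is at most $\rho\sigma$, and the second is at most $\sum_{a,b}S_a(v_b)^2\leqslant\rho\sigma$. In the third, the terms with $a=b$ vanish because $S_av_a=0$. The rest are bounded by $4\mu\sum_{a,b}|S_av_b|^2=4\mu\rho\sigma$. From $\sigma^2\leqslant\|S\|^2\|P\|^2$ we conclude that
\begin{equation*}
 \sigma\leqslant\tfrac13\rho(1+2\mu)\|S\|^2~.
\end{equation*}
Inserting both bounds into \eqref{eq:form} gives
\begin{equation}\label{eq:neg}
 \langle S,LS\rangle\leqslant\big[(N+16)t+2\rho(1+2\mu)s-1\big]\|S\|^2~.
\end{equation}
By \eqref{eq:gap}, this is negative unless $S=0$.

\subsection{The kernel}

Let $LS=0$. The operator $L$ is symmetric and maps the plane of $E$ and $F$ onto itself, so $S$ is orthogonal to that plane. Write $S=S'+S''$ with $S'\in\mathcal T$ and $S''\perp\mathcal T$.

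We check that $S''\perp E$. We have $E(v_a,v_a,v_a,\cdot)=3v_a$ and $F(v_a,v_a,v_a,\cdot)=(1-\mu^2+\mu^2\rho)v_a$. So $E-\kappa F\perp\mathcal T$ for a suitable constant $\kappa$. Since $F\in\mathcal T$,
\begin{equation*}
 \langle S'',E\rangle=\langle S'',E-\kappa F\rangle=\langle S,E-\kappa F\rangle=0~.
\end{equation*}
Thus \eqref{eq:neg} applies to $S''$. By the symmetry of $L$,
\begin{equation*}
 0=\langle LS,S'-S''\rangle=\langle S',LS'\rangle-\langle S'',LS''\rangle~.
\end{equation*}
The first term is nonnegative by \eqref{eq:sos}, and $\langle S'',LS''\rangle\leqslant0$ by \eqref{eq:neg}. So both vanish. Hence $S''=0$ and $S=S'\in\mathfrak o(N)\cdot T$. \qed

\end{document}
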